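\documentclass[reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\Z}{\mathbb Z}

\title[Hopf algebra actions on Weyl skew fields]
{Hopf Algebra Actions and Extensions of Depth Two for Weyl Skew Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. Cuadra,
Etingof and Walton showed that a finite dimensional Hopf algebra can act on a
Weyl algebra over $k$ only through a group algebra. We prove the birational
form of this statement: the same is true of the Weyl skew field, where the
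action need not preserve any given order. We also show that a division
subalgebra of finite degree has finitely many intermediate division algebras,
and that it has depth two exactly when it is the fixed ring of a finite group.
Galois closures, however, may fail to exist already in degree $4$. The results
on Hopf actions extend to the skew fields of enveloping algebras and of rings
of differential operators, provided the center is fixed.
\end{abstract}

\maketitle

\section{Introduction}

An action of a Hopf algebra $H$ on an algebra is \textit{inner faithful} if no
non-zero Hopf ideal of $H$ acts as zero. An algebra has \textit{no finite
quantum symmetry} if the only finite dimensional Hopf algebras acting inner
faithfully on it are group algebras. Throughout, $k$ is an algebraically closed
field of characteristic zero. Etingof and Walton proved that a semisimple Hopf
algebra acting inner faithfully on a commutative domain over $k$ is a group
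algebra \cite{EW1}. Many non-semisimple Hopf algebras, on the other hand, act
inner faithfully on fields \cite{EW3}. Cuadra, Etingof and Walton proved that
the Weyl algebra $A_n$ has no finite quantum symmetry. They reduce modulo
primes in the semisimple case \cite{CEW1}, and modulo prime powers in general
\cite{CEW2}. These methods are applied to other quantizations in \cite{EW2}.

The actions in \cite{CEW1,CEW2,EW2} are given on the quantized algebra itself,
and this is what allows them to be reduced modulo $p$. In this paper we settle
the corresponding question for the \textit{Weyl skew field} $W_n$, the quotient
division ring of $A_n$. Every finite dimensional Hopf action on $A_n$ extends to
$W_n$ \cite{SV}, but an action on $W_n$ need not preserve $A_n$. We prove:

\begin{theorem}
\label{weyl}
A finite dimensional Hopf algebra acting inner faithfully on $W_n$ is a group
algebra.
\end{theorem}

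The proof applies to every division algebra with \textit{coprime reductions}
(Definition~\ref{coprime}). This class contains the quotient division ring of
the enveloping algebra of any finite dimensional Lie algebra, and that of the
ring of differential operators on any smooth irreducible affine variety.

\begin{theorem}
\label{main}
Let $D$ be a division algebra with coprime reductions, and let a finite
dimensional Hopf algebra $H$ act inner faithfully on $D$. Then:
\begin{enumerate}
\item $H$ acts inner faithfully on some commutative field containing $k$;
\item if $H$ is semisimple, or if $H$ acts trivially on the center of $D$, then
$H$ is a group algebra.
\end{enumerate}
\end{theorem}

Hopf--Galois extensions are closely tied to the depth two condition of
\cite{KN,KS}, which plays the role of normality for non-commutative extensions.
Our method treats this condition directly, and shows how much of classical
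field theory survives in $W_n$. We call an extension $D/E$ of division
$k$-algebras \textit{finite} if $D$ is finite dimensional over $E$ on both
sides. Its \textit{degree} is the right dimension.

\begin{theorem}
\label{galois}
Let $D$ be a division algebra with coprime reductions and with center $k$, and
let $D/E$ be finite of degree $d$. Then:
\begin{enumerate}
\item there are at most $2^{d-1}$ intermediate division algebras, and $D$ is
generated over $E$ by one element;
\item $D/E$ has depth two if and only if $E=D^G$ for a finite group $G$ of
automorphisms.
\end{enumerate}
\end{theorem}

There are two limits to such statements. First, $W_1$ has a division subalgebra
of degree $4$ with no Galois closure (Proposition~\ref{no closure}). Secondly, a
finite extension of $W_3$ with center $k$ may have finite quantum symmetry
(Remark~\ref{twist}). We do not treat quantizations whose reductions are not
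known to satisfy a polynomial identity.

Reduction to division algebras of large coprime degree, and
Lemma~\ref{coprime lemma} below, come from \cite{CEW1}. The use of an
ultraproduct of the reductions follows work on the Dixmier conjecture
\cite{T,BK}. Two steps are new. Proposition~\ref{reduction} shows that a
bimodule over the skew field itself can be reduced modulo $p$ when it is finite
on both sides. Proposition~\ref{central basis} shows that the image of the
Galois map is defined over the center, and this replaces the reduction modulo
prime powers of \cite{CEW2}. Section~2 sets up the reductions, and Section~3
treats bimodules. Theorems~\ref{weyl} and~\ref{main} are proved in Section~4,
and Theorem~\ref{galois} in Section~5. Section~6 contains the two examples.

\section{Division algebras with coprime reductions}

In this section we define our class of division algebras, give examples, and
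embed each of them in an ultraproduct of division algebras that are finite over
their centers. We then recall two facts on subrings of small codimension. The
center of a ring $S$ is denoted by $Z(S)$. A division ring of dimension $m^2$
over its center is said to have \textit{PI degree} $m$.

\begin{definition}
\label{coprime}
A division $k$-algebra $D$ has \textit{coprime reductions} if it is the quotient
ring of a left and right Ore domain $A=k\otimes_{R_0}\mathcal A$ with the
following properties.
\begin{enumerate}
\item $R_0$ is a finitely generated subring of $k$, and $\mathcal A$ is a
finitely presented $R_0$-algebra that is free as an $R_0$-module.
\item For every finitely generated ring $R$ with $R_0\subseteq R\subseteq k$ and
every $d\geq1$, there are a prime $p>d$ and a homomorphism $\psi:R\to\Fp$ such
that $\Fp\otimes_{R_0}\mathcal A$ is a domain, is a finite module over its
center, and has a quotient division ring of PI degree prime to $d!$.
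\end{enumerate}
\end{definition}

\subsection*{Examples}
A finitely generated subring of $k$ maps to $\Fp$ for all large $p$. So (2)
holds if the reductions are domains that are finite, of generic rank a power of
$p$, over a central subalgebra. This covers the following cases.

(a) The Weyl algebra $A_n$, with generators $x_j,\partial_j$. Its reductions are
free of rank $p^{2n}$ over the central subalgebra generated by the $x_j^p$ and
$\partial_j^p$.

(b) The ring of differential operators on a smooth irreducible affine variety
$X$ of dimension $n$. Shrinking $X$ does not change the quotient ring, so we may
assume that $X$ has \'etale coordinates and
$A=\mathcal O(X)[\partial_1,\dots,\partial_n]$. Choose a model of $X$ and of
these coordinates over a ring $R_0$, with free coordinate ring and
geometrically integral fibers. In characteristic $p$, the $p$-th powers of
functions and the $\partial_j^p$ generate a central subalgebra over which the
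reduction is finite of generic rank $p^{2n}$.

(c) The enveloping algebra of a finite dimensional Lie algebra. In
characteristic $p$ some monic $p$-polynomial in each basis element is central,
and the enveloping algebra is free of rank a power of $p$ over the subalgebra
that these generate \cite[Chapters V and VI]{J}.

In (a) and (b) the algebra $A$ is simple with center $k$, and hence $Z(D)=k$.
Indeed, for $z\in Z(D)$ the set $\{a\in A\mid za\in A\}$ is a non-zero ideal, so
$z\in A$.

\subsection*{The ultraproduct}
Fix $D$ and $A$ as in Definition~\ref{coprime}, and generators $t_1,\dots,t_r$
of $\mathcal A$. The pairs $i=(R,d)$ form a directed set. For each $i$ choose a
homomorphism $\psi_i$ as in (2), and denote its target by $F_i$. Put
\[
\mathcal A_i=F_i\otimes_{R_0}\mathcal A,\qquad C_i=Z(\mathcal A_i).
\]
By the Artin--Tate lemma, $C_i$ is a finitely generated $F_i$-algebra. Let $Z_i$
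be its field of fractions. Then $D_i=Z_i\otimes_{C_i}\mathcal A_i$ is the
quotient division ring of $\mathcal A_i$, and its center is $Z_i$.

Choose an ultrafilter containing all the sets $\{j\mid j\geq i\}$. The words
``almost all $i$'' refer to this ultrafilter. For each fixed $d$ and almost all
$i$, the characteristic of $F_i$ exceeds $d$ and the PI degree of $D_i$ is prime
to $d!$. Let $\mathbf D$ and $\mathbf Z$ be the ultraproducts of the $D_i$ and
of the $Z_i$. They are a division ring and a field.

Each $\lambda\in k$ lies in the domain of almost all $\psi_i$, so the $\psi_i$
embed $k$ in $\mathbf Z$. Applying the $\psi_i$ to coordinates in an $R_0$-basis
of $\mathcal A$ gives a $k$-algebra homomorphism $A\to\mathbf D$. It is
injective, because a non-zero coordinate is a unit in the domain of almost all
$\psi_i$. It therefore extends to an embedding
\[
D\hookrightarrow\mathbf D,\qquad a\mapsto(a_i).
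\]
We use the same subscript for vectors and matrices over $D$. Any finite system
of equations and inequations that holds in $D$ holds in almost all $D_i$.

\subsection*{Subrings of small codimension}
The first fact we need is due to Bergen, Cohen and Fischman
\cite[Corollary~2.3]{BCF}, and holds over any field.

\begin{proposition}[\cite{BCF}]
\label{bcf}
If a Hopf algebra $H$ of dimension $d$ acts on a division algebra $\Delta$, then
$\Delta$ has left and right dimension at most $d$ over the division subalgebra
$\Delta^H$.
\end{proposition}

\begin{lemma}[Cf.\ \cite{CEW1}, Proposition 3.3]
\label{coprime lemma}
Let $\Delta$ be a division ring with center $Z$ and PI degree prime to $d!$. Let
$E$ be a division subring over which $\Delta$ has right dimension at most $d$.
Then the centralizer of $E$ in $\Delta$ is $Z$, and multiplication gives an
isomorphism $E\otimes_{Z(E)}Z\cong\Delta$.
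\end{lemma}

\begin{proof}
The $Z$-span $EZ$ is a finite dimensional domain over $Z$, hence a division
ring. The dimension of $\Delta$ over $EZ$ is at most $d$ and divides
$[\Delta:Z]$, so it is $1$. An element commuting with $E$ therefore commutes
with $\Delta$. In particular $Z(E)\subseteq Z$. The ring $E\otimes_{Z(E)}Z$ is
simple, so its surjection onto $\Delta$ is bijective.
\end{proof}

We will often use one more remark. Suppose that a division ring acts by linear
operators on a vector space over another division ring. The operators preserving
a given finite dimensional subspace form a division subring, since an injective
endomorphism of that subspace is bijective. Hence \textit{stability of a finite
dimensional subspace may be checked on generators of the division ring}.

\section{Reduction of finite bimodules}

In this section we reduce a $D$-bimodule to a $D_i$-bimodule. It is easy to
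reduce the action of $A$. The difficulty is that $\mathcal A_i$ has non-zero
elements, depending on $i$, that are not controlled by any finite part of $D$,
and all of them must act invertibly. We prove this by comparing transcendence
degrees.

Let $M$ be a $D$-bimodule on which $k$ acts centrally, with a finite right basis
$e_1,\dots,e_m$. The left action is a $k$-algebra homomorphism
$\rho:D\to M_m(D)$. We regard $M_i=D_i^m$ as a right $D_i$-space.

\begin{proposition}
\label{reduction}
Suppose that $M$ is also finite dimensional on the left. Then for almost all $i$
there is an $F_i$-algebra homomorphism $\rho_i:D_i\to M_m(D_i)$ such that each
$a\in D$ satisfies
\begin{equation}
\rho_i(a_i)=\rho(a)_i\quad\text{for almost all }i.
\label{compatible}
\end{equation}
\end{proposition}

\begin{proof}
For almost all $i$ the matrices $\rho(t_1)_i,\dots,\rho(t_r)_i$ satisfy the
finitely many defining relations of $\mathcal A_i$. This gives an $F_i$-algebra
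homomorphism $\rho_i:\mathcal A_i\to M_m(D_i)$ satisfying (\ref{compatible}) for
$a\in A$. It makes $M_i$ an $\mathcal A_i$-$D_i$-bimodule.

Choose a finite left spanning set $v_1,\dots,v_n$ of $M$ that contains the
$e_j$. Clearing left denominators, we find $s\neq0$ and $a_{jlu}$ in $A$ such
that
\begin{equation}
s\,v_j\,t_l=\sum_u a_{jlu}\,v_u\qquad\text{for all }j,l.
\label{cleared}
\end{equation}
For almost all $i$ these equations hold in $M_i$, and the matrix
$\rho_i(s_i)=\rho(s)_i$ is invertible. Fix such an $i$. We show that every
non-zero element of $C_i$ acts bijectively on the left of $M_i$.

Let $N$ be an indecomposable direct summand of the bimodule $M_i$. Left
multiplication by $c\in C_i$ is a bimodule endomorphism of $N$, so by Fitting's
lemma it is nilpotent or bijective. The elements acting nilpotently form a prime
ideal $\mathfrak p$ of $C_i$. Since $C_i$ is Noetherian, $\mathfrak p^\nu N=0$
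for some $\nu$. Thus $N$ is a left module over the Artinian local ring
$O=(C_i)_{\mathfrak p}/\mathfrak p^\nu(C_i)_{\mathfrak p}$, and over the finite
$O$-algebra $O\otimes_{C_i}\mathcal A_i$.

Let $w_j$ be the projection of $(v_j)_i$ to $N$, and let $N'$ be the
$O\otimes_{C_i}\mathcal A_i$-submodule generated by the $w_j$. It has finite
length over $O$. The element $s_i$ acts injectively on $N$, so $s_iN'=N'$.
Eq.~(\ref{cleared}) now gives $w_jt_l\in N'$, whence
$N'\mathcal A_i\subseteq N'$. Right multiplication by a non-zero element of
$\mathcal A_i$ is an injective $O$-endomorphism of $N'$, and so is bijective.
Therefore $N'$ is a right $D_i$-subspace. It contains the projections of the
$e_j$, so $N'=N$.

It follows that $N/\mathfrak pN$ is a non-zero finite dimensional vector space
over the residue field $\kappa$ of $O$. The right action of $Z_i$ on it is
$\kappa$-linear. A common eigenvector over the algebraic closure $\bar\kappa$
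yields an $F_i$-algebra embedding $Z_i\to\bar\kappa$. Hence
\[
\dim C_i=\operatorname{trdeg}_{F_i}Z_i\leq\operatorname{trdeg}_{F_i}\kappa
=\dim C_i/\mathfrak p .
\]
As $C_i$ is a finitely generated domain over $F_i$, this forces $\mathfrak p=0$.

So $\rho_i$ extends to $D_i=Z_i\otimes_{C_i}\mathcal A_i$. Writing $a\in D$ as a
fraction of elements of $A$, we obtain (\ref{compatible}) in general.
\end{proof}

\section{Hopf algebra actions}

In this section $H$ is a Hopf algebra of dimension $d$ acting inner faithfully
on $D$. We first transfer the action to the field $\mathbf Z$. We then find a
commuting basis, with central coefficients, for the bimodule generated by the
coaction. Theorems~\ref{weyl} and~\ref{main} follow.

Put $K=H^*$, and let $\rho:D\to D\otimes K$, $a\mapsto a_{(0)}\otimes a_{(1)}$,
be the coaction. Inner faithfulness says that $\rho(D)\subseteq D\otimes K'$
holds for no proper Hopf subalgebra $K'$ of $K$. Fix a basis $f_1,\dots,f_d$ of
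$K$. Applying $\psi_i$ to the structure constants gives dual Hopf algebras $K_i$
and $H_i$ over $F_i$, for almost all $i$.

\subsection*{Reduction of the coaction}
Make $M=D\otimes K$ a $D$-bimodule by
\[
a\cdot v\cdot b=\rho(a)\,v\,(b\otimes1).
\]
The $1\otimes f_j$ form a right basis. They also span $M$ on the left, because
\[
a\otimes f=\rho(a_{(0)})\,(1\otimes S(a_{(1)})f).
\]
So Proposition~\ref{reduction} applies. The generators of $\mathcal A_i$ act on
$M_i=D_i\otimes K_i$ by left multiplications in this algebra, and an element
whose left multiplication is bijective is invertible. We therefore obtain
$F_i$-algebra homomorphisms
\[
\rho_i:D_i\to D_i\otimes K_i
\]
satisfying (\ref{compatible}). The coassociativity and counit axioms are
equalities between algebra homomorphisms defined on $D_i$, so they may be
checked on $t_1,\dots,t_r$. By (\ref{compatible}) they hold there for almost all
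$i$. Thus $H_i$ acts on $D_i$.

Let $E_i=D_i^{H_i}$. By Proposition~\ref{bcf} and Lemma~\ref{coprime lemma}, for
almost all $i$ we have $D_i=E_iZ_i$, and $Z_i$ is the centralizer of $E_i$. For
$z\in Z_i$ the element $\rho_i(z)$ commutes with $\rho_i(E_i)=E_i\otimes1$. Hence
\begin{equation}
D_i=E_iZ_i,\qquad\rho_i(Z_i)\subseteq Z_i\otimes K_i .
\label{center stable}
\end{equation}

\begin{proposition}
\label{field}
$H$ acts inner faithfully on the field $\mathbf Z$.
\end{proposition}

\begin{proof}
The actions of the $H_i$ make $\mathbf D$ an $H$-module algebra over $k$. By
(\ref{compatible}) this extends the given action on $D$, and by
(\ref{center stable}) the subfield $\mathbf Z$ is stable. Suppose that $h\in H$
annihilates $\mathbf Z$. Then $h_i$ annihilates $Z_i$ for almost all $i$. As
$h_i$ acts $E_i$-linearly, it annihilates $E_iZ_i=D_i$. So $h$ annihilates $D$.
A Hopf ideal acting as zero on $\mathbf Z$ is therefore zero.
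\end{proof}

\subsection*{A central basis}
Let $N$ be the sub-bimodule of $M$ generated by $1\otimes1$. It is the image of
the Galois map $a\otimes b\mapsto\rho(a)(b\otimes1)$. Write $Z=Z(D)$.

\begin{proposition}
\label{central basis}
$N$ has a right $D$-basis consisting of pairwise commuting elements of
$Z\otimes K$.
\end{proposition}

\begin{proof}
Choose $J\subseteq\{1,\dots,d\}$ such that the coordinate projection
$\pi:M\to D^J$ is bijective on $N$. Let $n_j$, $j\in J$, be the basis of $N$
that $\pi$ sends to the standard basis.

Let $N_i$ be the sub-bimodule of $M_i$ generated by $1\otimes1$. Each $n_j$ is a
finite sum of elements $\rho(a)(b\otimes1)$, so $(n_j)_i\in N_i$ for almost all
$i$. For almost all $i$ the right span of the $(n_j)_i$ also contains
$1\otimes1$ and is stable under the $\rho_i(t_l)$, hence under $\rho_i(D_i)$. So
this span is $N_i$. The projection $\pi_i:M_i\to D_i^J$ sends the $(n_j)_i$ to
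the standard basis, and so it is bijective on $N_i$.

Let $L_i$ be the $Z_i$-span of $\rho_i(Z_i)$ in $Z_i\otimes K_i$. It is a
commutative algebra, since $\rho_i(Z_i)$ is commutative and $Z_i\otimes1$ is
central. For $z\in Z_i$ and $c\in E_i$ we have $\rho_i(zc)=\rho_i(z)(c\otimes1)$.
By (\ref{center stable}), therefore,
\[
N_i=L_i\otimes_{Z_i}D_i .
\]
Since $\pi_i$ is bijective on $N_i$, it restricts to a bijection $L_i\to Z_i^J$.
Consequently $(n_j)_i\in L_i$.

Thus for almost all $i$ the $(n_j)_i$ commute with one another, and their
coordinates are central in $D_i$. Since $D$ embeds in $\mathbf D$, the $n_j$
commute with one another and have their coordinates in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Proposition~\ref{field}. If $H$ is semisimple, then it is a group
algebra by (1) and the theorem of \cite{EW1} quoted in the Introduction.

Suppose that $H$ acts trivially on $Z$. Then $\rho$ is $Z$-linear, and is a
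coaction of the Hopf $Z$-algebra $K_Z=Z\otimes K$. Let $\Gamma$ be its
coefficient coalgebra, that is, the smallest $Z$-subspace of $K_Z$ with
$\rho(D)\subseteq D\otimes_Z\Gamma$. Since $\rho(D)\subseteq N$, the space
$\Gamma$ lies in the $Z$-span of the basis of Proposition~\ref{central basis}.
So $\Gamma$ generates a commutative sub-bialgebra $B$ of $K_Z$. Being finite
dimensional, $B$ is a Hopf subalgebra.

In characteristic zero, $B$ becomes the algebra of functions on a finite group
over the algebraic closure of $Z$. Hence $B$ is cosemisimple, and is a sum of
simple subcoalgebras of $K_Z$. As $k$ is algebraically closed, each of these is
obtained from a simple subcoalgebra of $K$ by extension of scalars. Thus
$B=Z\otimes K'$ for a commutative Hopf subalgebra $K'$ of $K$, and
$\rho(D)\subseteq D\otimes K'$. Inner faithfulness gives $K'=K$. So $H$ is
cocommutative, and is therefore a group algebra.
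\end{proof}

Since $W_n$ has coprime reductions and center $k$, this also proves
Theorem~\ref{weyl}. A finite dimensional Hopf action on an Ore domain extends to
its quotient division ring \cite[Theorem~2.2]{SV}, so we obtain at once:

\begin{corollary}
Let $X$ be a smooth irreducible affine variety. An Ore domain over $k$ with the
same quotient division ring as the ring of differential operators on $X$ has no
finite quantum symmetry.
\end{corollary}

\section{Finite extensions and depth two}

In this section $D/E$ is a finite extension of degree $d$, where $D$ has coprime
reductions. We show that it reduces to an extension of the same degree which
comes from a separable field extension. We deduce that the algebra of bimodule
endomorphisms of $D\otimes_ED$ is commutative and reduced, and then prove
Theorem~\ref{galois}.

\subsection*{Reduction of the extension}
Now put $M=D\otimes_ED$ and $e=1\otimes1$. Let $b_1=1,b_2,\dots,b_d$ be a right
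$E$-basis of $D$. Then the $b_je$ form a right $D$-basis of $M$. The bimodule
$M$ is finite dimensional on both sides, so Proposition~\ref{reduction} provides
$D_i$-bimodules $M_i$ of right dimension $d$. We again write $e$ for the first
basis vector of $M_i$. For almost all $i$ the $(b_j)_ie$ are the standard basis,
so $e$ generates $M_i$ as a bimodule. Define the division subalgebra
\[
E_i=\{a\in D_i\mid ae=ea\}.
\]
If $a\in E$, then $a_i\in E_i$ for almost all $i$. Write
$t_lb_j=\sum_ub_uc_{ujl}$, and let $\Sigma\subseteq E$ be the finite set of all
the $c_{ujl}$.

\begin{lemma}
\label{same degree}
For almost all $i$, the division $F_i$-algebra $E_i$ is generated by the
reduction of $\Sigma$. Moreover $D_i\cong E_i\otimes_{Z(E_i)}Z_i$, and
$Z_i/Z(E_i)$ is a separable field extension of degree $d$.
\end{lemma}

\begin{proof}
Let $E_i'\subseteq E_i$ be the division $F_i$-subalgebra generated by the
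reduction of $\Sigma$. The right $E_i'$-span of the $(b_j)_i$ contains $1$ and
is stable under left multiplication by the $t_l$, hence by $D_i$. So it equals
$D_i$. On the other hand the $(b_j)_i$ are right independent over $E_i$, since
the $(b_j)_ie$ are right independent over $D_i$. It follows that $E_i'=E_i$, and
that $D_i$ has right dimension $d$ over it. Now apply Lemma~\ref{coprime lemma}.
The field extension is separable because the characteristic exceeds $d$.
\end{proof}

\begin{proposition}
\label{commutative}
The centralizer of $E$ in $D$ is $Z(D)$. The algebra
$\mathcal B=\End({}_DM_D)$ is commutative and has no non-zero nilpotent
elements.
\end{proposition}

\begin{proof}
If $c\in D$ commutes with $E$, then for almost all $i$ the element $c_i$
commutes with the reduction of $\Sigma$, and hence with $E_i$. So $c_i\in Z_i$
by Lemma~\ref{coprime lemma}, and $c$ is central.

Since $D_i=Z_iE_i$, the set $Z_ie$ spans $M_i$ on the right, and its elements
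commute with $E_i$. Choose a right basis of $M_i$ inside $Z_ie$. If a vector
commutes with $E_i$, then so do its coordinates in this basis, and these
therefore lie in $Z_i$. A bimodule endomorphism $\varphi$ of $M_i$ is determined
by $\varphi(e)$, which commutes with $E_i$. Hence $\varphi(e)=\sum z\,e\,z'$
with $z,z'\in Z_i$, and $\varphi(v)=\sum z\,v\,z'$ for all $v\in M_i$.

Elements of $Z(E_i)$ are central in $D_i$ and commute with $e$, so they commute
with all of $M_i$. Thus the ring of bimodule endomorphisms of $M_i$ is a
quotient of $Z_i\otimes_{Z(E_i)}Z_i$. By separability it is a finite product of
fields.

An element of $\mathcal B$ is a matrix in $M_d(D)$ commuting with the left
action of $D$. Its reduction commutes with the left action of the $t_l$, hence
of $D_i$, for almost all $i$. So $\mathcal B$ embeds in an ultraproduct of
commutative reduced rings.
\end{proof}

\subsection*{Intermediate division algebras}

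\begin{proof}[Proof of Theorem~\ref{galois}(1)]
Let $Q$ be an intermediate division algebra, with right $E$-basis
$q_1=1,\dots,q_m$. Let $Q_i$ be the right $E_i$-span of the $(q_j)_i$. For
almost all $i$ it is stable under left multiplication by the reduction of
$\Sigma$, hence by $E_i$, and also by the $(q_j)_i$. So it is a division ring
between $E_i$ and $D_i$.

If $a\in Q$, then $a_i\in Q_i$ for almost all $i$. If $a\notin Q$, then
$ae,q_1e,\dots,q_me$ are right independent in $M$. Their coordinate matrix has a
left inverse, so they stay independent in almost all $M_i$, and $a_i\notin Q_i$.
Thus any finite family of distinct intermediate division algebras has distinct
reductions for some $i$.

Every $E_i$-sub-bimodule of $E_i\otimes_{Z(E_i)}Z_i$ is spanned by its
intersection with $Z_i$. So $Q_i$ is determined by the field $Q_i\cap Z_i$. An
intermediate field of a separable extension of degree $d$ is determined by which
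of the $d$ embeddings into an algebraic closure fix it, and the inclusion is
always one of these. This gives the bound $2^{d-1}$.

As $k$ is infinite, $D$ is not a finite union of proper $k$-subspaces. An
element outside all the proper intermediate division algebras generates $D$
over $E$.
\end{proof}

\subsection*{The depth two condition}
Following \cite{KN,KS}, we say that $D/E$ has \textit{depth two} if
$M=D\otimes_ED$ has a right $D$-basis contained in the centralizer
\[
T=\{v\in M\mid cv=vc\text{ for all }c\in E\}.
\]
Evaluation at $e$ is a $k$-linear bijection $\mathcal B\to T$.

For an automorphism $\sigma$ of $D$ fixing $E$ pointwise, let $D_\sigma$ be $D$
with the bimodule structure $a\cdot v\cdot b=\sigma(a)vb$. It is a simple
quotient of $M$ by the map $a\otimes b\mapsto\sigma(a)b$. An isomorphism
$D_\sigma\to D_\tau$ is left multiplication by an element $c\neq0$ with
$c\,\sigma(a)=\tau(a)\,c$ for all $a$. Such a $c$ commutes with $E$, so it is
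central by Proposition~\ref{commutative}, and $\sigma=\tau$. Thus the $D_\sigma$
are pairwise non-isomorphic, and there are at most $d$ of them.

\begin{proof}[Proof of Theorem~\ref{galois}(2)]
Suppose that $E=D^G$. The map $M\to\bigoplus_{\sigma\in G}D_\sigma$ is onto,
because the summands are simple and pairwise non-isomorphic. By
Proposition~\ref{bcf} we have $d\leq|G|$, so the map is bijective. The elements
$1\in D_\sigma$ give a right basis in $T$.

Conversely, suppose that $D/E$ has depth two. The coordinates of an element of
$T$ in a right basis taken from $T$ commute with $E$, so they lie in $Z(D)=k$.
Hence $\dim_k\mathcal B=\dim_kT=d$. By Proposition~\ref{commutative},
$\mathcal B\cong k^d$. Its primitive idempotents decompose $M$ into $d$
non-zero sub-bimodules $N_1,\dots,N_d$, each of right dimension $1$. They are
pairwise non-isomorphic, since $\mathcal B$ is commutative.

Write $e=\sum_j\epsilon_j$ with $\epsilon_j\in N_j$. Each $\epsilon_j$ is
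non-zero and commutes with $E$. So the rule $a\epsilon_j=\epsilon_j\sigma_j(a)$
defines a ring endomorphism $\sigma_j$ of $D$ that fixes $E$ pointwise. It is
injective and right $E$-linear, hence bijective, and $N_j\cong D_{\sigma_j}$.
The $\sigma_j$ are distinct, so they form the whole group $G$ of automorphisms
of $D$ over $E$. If $a\in D^G$, then $ae=ea$, that is, $a\otimes1=1\otimes a$ in
$D\otimes_ED$. This forces $a\in E$.
\end{proof}

\section{Galois closures and finite extensions of Weyl skew fields}

Lemma~\ref{same degree} may suggest that all of classical Galois theory lifts to
$W_n$. In this section we show that it does not. The example is a composite of
two quadratic extensions, a device familiar from subfactors \cite{BH}. We also
show that Theorem~\ref{weyl} does not pass to finite extensions, and close with
two questions.

In $W_1$ put $h=x\partial$ and $y=x^2$, so that $xh=(h-1)x$ and $yh=(h-2)y$. The
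division subalgebra $Q$ generated by $h$ and $y$ is the fixed ring of the
involution $x\mapsto-x$, $h\mapsto h$. It is the quotient ring of a skew Laurent
ring in $y$ over $k(h)$. Define automorphisms of $Q$ by
\[
\beta(h)=h-1,\quad\beta(y)=y,\qquad\sigma(h)=-h,\quad\sigma(y)=y^{-1}(h-1)^2 .
\]
Here $\beta$ is conjugation by $x$. We have $\sigma^2=1$, since
$\sigma^2(y)=(h-1)^{-2}y(h+1)^2=y$. Let $E=Q^\sigma$. Then $W_1/E$ is finite of
degree $4$.

\begin{proposition}
\label{no closure}
There is no division $k$-algebra $\Delta\supseteq W_1$ with a finite group $G$
of automorphisms such that $\Delta^G=E$.
\end{proposition}

\begin{proof}
Put $\tau=\beta\sigma\beta\sigma$. We compute $\sigma\beta\sigma(h)=h+1$ and
$\sigma\beta\sigma(y)=h^2(h-1)^{-2}y$, whence
\[
\tau^n(h)=h,\qquad\tau^n(y)=\Bigl(\frac{h-1}{h-2}\Bigr)^{2n}y .
\]
Expansion in skew Laurent series in $y$ shows that the centralizer of $h$ in $Q$
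is $k(h)$. So an inner automorphism of $Q$ fixing $h$ multiplies $y$ by
$f(h)/f(h-2)$ for some rational function $f$. The orders of such a quotient at
the even integers add up to $0$, whereas for $\tau^n$ the sum is $-2n$. Hence
$\tau^n$ is not inner for $n\neq0$.

Suppose that $\Delta$ and $G$ exist. By Proposition~\ref{bcf}, $\Delta/E$ is
finite. By Proposition~\ref{commutative}, $Z(E)=k$. If $C$ is the centralizer of
$E$ in $\Delta$, then $E\otimes_kC$ embeds in $\Delta$. So $C$ is a finite
dimensional division algebra over $k$, and $C=k$. In particular no non-trivial
element of $G$ is inner. For such a group, the intermediate division rings are
the fixed rings of the subgroups, and degrees equal indices
\cite[Section~3.3]{C}. So $Q=\Delta^{G_0}$ for a subgroup $G_0$ of index $2$.

Choose $g\in G\setminus G_0$. It restricts to a non-trivial automorphism of $Q$
over $E$. Take $w\neq0$ in $Q$ with $\sigma(w)=-w$. Then $Q=E\oplus Ew$,
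$wEw^{-1}=E$ and $w^2\in E$. So $w^{-1}g(w)$ lies in $C=k$ and has square $1$.
It follows that $g|_Q=\sigma$.

Conjugation by $z=x\,g(x)$ therefore preserves $Q$ and induces $\tau$ on it. The
$Qz^n$, $n\in\Z$, are then pairwise non-isomorphic simple $Q$-sub-bimodules of
$\Delta$, so their sum is direct. This contradicts the finiteness of $\Delta/E$.
\end{proof}

\begin{remark}
\label{twist}
The hypothesis on PI degrees in Theorem~\ref{main} cannot be omitted, even if
the center is $k$. We use a cocycle twist, as in an argument of Zhang recorded
in \cite{CE}. The group $G=\{\pm1\}^3\rtimes\Z/3$ acts on $W_3$ by sign changes
and cyclic permutations of the pairs $(x_j,\partial_j)$. The sign changes grade
$W_3$ by $(\Z/2)^3$. Let $W'$ be $W_3$ with its multiplication twisted by the
cocycle $(u,v)\mapsto(-1)^{u_1v_2}$, and let $J\in kG\otimes kG$ be the
corresponding Drinfeld twist.

The algebra $W'$ is the quotient division ring of a skew Laurent ring in
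$x_1,x_2,x_3$ over $k(x_1\partial_1,x_2\partial_2,x_3\partial_3)$ in which $x_1$
and $x_2$ anticommute. It has degree $8$ over its neutral component, which is
isomorphic to $W_3$. The twist does not change products with that component, so
$Z(W')=k$ by Proposition~\ref{commutative}. The Hopf algebra $(kG)^J$ acts
faithfully on $W'$. It is not cocommutative, because the bicharacter
$(-1)^{u_1v_2+u_2v_1}$ is not invariant under cyclic permutations.
\end{remark}

Two questions remain open.
\begin{enumerate}
\item Does Theorem~\ref{main} hold for the quotient division ring of every
filtered quantization of a finitely generated commutative domain, with no
hypothesis on its reductions?
\item Which fusion categories occur as categories of $W_n$-bimodules that are
finite dimensional on both sides?
\end{enumerate}

\end{document}
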